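# Optimal Parametrization of Semileptonic Form Factors from Dispersion Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the $N$-parameter description of a semileptonic form factor with the smallest truncation error permitted by a given set of dispersive bounds. That error equals the largest amplitude with which an allowed form factor can alternate in sign at $N+1$ points of the physical region. It is attained by orthonormal rational functions whose coefficients obey a unitarity bound of the usual form, and no nonlinear description does better. Relative to the $z$ series about the best expansion point, each added parameter gains a further factor of about two. The two-parameter error for the $B$ elastic form factor drops from 1% to 0.039%, and cannot be brought below 0.038%. The solution also covers bounds on subthreshold cuts.

## 1. Introduction

Exclusive determinations of $|V_{cb}|$ and $|V_{ub}|$ require that an unknown function, the form factor, be replaced by a few numbers at a known cost in accuracy. Boyd, Grinstein and Lebed (BGL) [1] showed that dispersion relations make this possible. They expanded the form factor in a conformal variable $z$, bounded the sum of the squared coefficients, and described the $B$ elastic form factor to 1% with two parameters.

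The estimate was later lowered by moving the expansion point and letting the fitted coefficients differ from the Taylor coefficients [2]. Other refinements add heavy quark symmetry [2,3] or threshold behavior [4], or work directly with values of the form factor [5]. More recently, Gopal and Gubernari [6] included cuts below the pair-production threshold, and Simula and Vittorio [7] imposed several dispersive bounds at once. Ref. [8] reviews the present situation. These works leave open how small the error can be made with $N$ parameters, and which description achieves it.

In approximation theory this is an $n$-width problem. Fisher and Micchelli [9] solved it for functions bounded pointwise on the unit circle. Fisher and Stessin [10] treated integral bounds with the error measured in $L^p$, $p<\infty$, and Moussa [11] solved a related problem for the Cauchy kernel. In hadron physics, conformal maps were used to accelerate polynomial expansions in Ref. [12]. The case posed by QCD has one or more mean-square bounds and a pointwise error on an interval. We know of no earlier exact solution of this case, and we give one here for every $N\ge1$, under a mild condition on the size of the error.

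The paper is arranged as follows. Sec. 2 recalls the constraints and defines the error. In Sec. 3 we bound the error of every description from below and construct one that reaches the bound, first for one dispersion relation and then for several. Sec. 4 treats the form factor of Ref. [1]. The scope of the results is examined in Sec. 5, heavy-to-light decays and subthreshold cuts are taken up in Sec. 6, and Sec. 7 concludes.

## 2. The Dispersive Constraints

Let $F(t)$ be a form factor, $t_-$ the zero-recoil point, $t_+$ the pair-production threshold, and $t_*\le t_+$ the lowest branch point. The relation

$$\frac{1+z}{1-z}=\sqrt{\frac{t_*-t}{t_*-t_-}} \tag{2.1}$$

sends the cut plane to the unit disc and the physical region to an interval $0\le z\le b$. We assume $b+b^2\le1$, which holds for $b\le0.618$. For comparison, $b=0.056$ for $\bar B\to D^*$, $0.34$ for $B\to K$, and $0.52$ for $B\to\pi$.

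The input is a finite set of inequalities

$$I_p(F)\equiv\frac1{2\pi}\int_0^{2\pi}d\theta\,\rho_p(\theta)\,|F(e^{i\theta})|^2\le1,\qquad p=1,\dots,r. \tag{2.2}$$

The weights $\rho_p$ are even and nonnegative, and $\ln\sum_p\rho_p$ is integrable. Bound-state poles at $z_i<0$ are cancelled by $P(z)=\prod_i(z-z_i)/(1-z_iz)$.

As usual, $PF$ is taken to be real on the real axis and to lie in the Smirnov class [13]. The latter is true, for example, if $PF$ is bounded apart from power-like growth at finitely many points of the circle. We call such an $F$ *allowed* if it obeys (2.2).

Until Sec. 3·4 we consider one bound, with weight $\rho$. Its outer function is

$$\phi(z)=\exp\left[\frac1{4\pi}\int_0^{2\pi}d\theta\,\frac{e^{i\theta}+z}{e^{i\theta}-z}\ln\rho(\theta)\right]. \tag{2.3}$$

Then $F$ is allowed exactly when $f=P\phi F$ lies in the unit ball of the Hardy space $H^2$:

$$f(z)=\sum_{n=0}^\infty a_nz^n,\qquad \|f\|^2=\sum_{n=0}^\infty a_n^2\le1 . \tag{2.4}$$

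This is the BGL expansion. The corresponding inner product satisfies $\langle f,(1-yz)^{-1}\rangle=f(y)$ for $-1<y<1$.

An *$N$-parameter description* assigns real numbers $c=(c_0,\dots,c_{N-1})$ to each allowed $F$, and a function $\hat F_c$ to each $c$. Neither rule need be linear. We require only that $c(F)$ be continuous when $F$ is restricted to any finite-dimensional space. The quantity we seek is

$$\epsilon_N=\inf_{\rm descriptions}\ \sup_{F\ \rm allowed}\ \sup_{0\le z\le b}\frac{|F(z)-\hat F_{c(F)}(z)|}{\sigma(z)} . \tag{2.5}$$

Here $\sigma$ is a reference form factor, positive on $[0,b]$, with $W\equiv P\phi\sigma\in H^2$. A constant $\sigma$ gives the absolute error, and a realistic $\sigma$ gives the relative error.

If a symmetry fixes the normalization at $z=0$, we restrict (2.5) to form factors with the given $a_0$, where $|a_0|<1$. We label this case $\nu=1$ and the case of free normalization $\nu=0$, and write

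$$f=\nu a_0+R\,z^\nu g,\qquad R=\sqrt{1-\nu a_0^2},\qquad \mu(z)=\frac{z^\nu}{W(z)} . \tag{2.6}$$

In both cases $g$ ranges over the whole unit ball of $H^2$, and the error at $z$ is $R\mu|g-\hat g|$.

## 3. The Optimal Parametrization

### 3·1. A Lower Bound

Choose nodes $y_0<\dots<y_N$ in $[0,b]$, with $y_0>0$ if $\nu=1$, and set

$$Q(z)=\prod_{j=0}^N\frac{z-y_j}{1-y_jz},\qquad \gamma_j=\frac1{\mu(y_j)\,|Q'(y_j)|}>0 . \tag{3.1}$$

Let $\mathcal V$ consist of the polynomials of degree at most $N$ divided by $\prod_j(1-y_jz)$. It is spanned by the functions $(1-y_jz)^{-1}$. Its orthogonal complement is therefore $QH^2$, the functions that vanish at all nodes.

For $s\in\mathbb R^{N+1}$ define

$$h_s(z)=Q(z)\sum_{j=0}^N\frac{s_j\gamma_j}{z-y_j}\in\mathcal V . \tag{3.2}$$

The sign of $Q'(y_j)$ is $(-1)^{N-j}$, so $\mu h_s=(-1)^{N-j}s_j$ at $y_j$. Since $|Q|=1$ on the circle,

$$\|h_s\|^2=\sum_{i,j}\frac{s_is_j\gamma_i\gamma_j}{1-y_iy_j}. \tag{3.3}$$

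These are the interpolation formulas of the dispersive matrix method [5,7]. Any $g\in H^2$ that agrees with $h_s$ at the nodes satisfies

$$\|g\|^2=\|h_s\|^2+\|g-h_s\|^2 . \tag{3.4}$$

When every $s_j=1$ we write

$$h=QS,\qquad S=\sum_j\frac{\gamma_j}{z-y_j},\qquad M(y)=\|h\|^2=\sum_{i,j}\frac{\gamma_i\gamma_j}{1-y_iy_j},\qquad \beta=M^{-1/2}. \tag{3.5}$$

Eqs. (3.3) and (3.4) show that, for $A>0$,

$$\|g\|\le1\ \text{ and }\ (-1)^{N-j}\mu(y_j)g(y_j)\ge A\ \text{ for all } j\quad\Longrightarrow\quad A\le\beta . \tag{3.6}$$

For $z=e^{i\theta}$, the real part of $(z-y_i)(\bar z-y_j)$ is

$$1-(y_i+y_j)\cos\theta+y_iy_j\ \ge\ (1-y_i)(1-y_j)>0 .$$

Its reciprocal then also has positive real part, so $|h_s(e^{i\theta})|^2$ is a quadratic form in $s$ with positive coefficients. Consequently

$$|h_s(e^{i\theta})|\le|h(e^{i\theta})|\qquad\text{whenever all } |s_j|\le1 . \tag{3.7}$$

Thus $g=\beta h_s$ gives an allowed form factor for every $s$ in the cube $[-1,1]^{N+1}$.

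We now use a standard argument for nonlinear widths [14]. Any description maps the surface of this cube continuously into $\mathbb R^N$. By the Borsuk–Ulam theorem, two opposite points $\pm s$ receive the same parameters. At a node with $|s_j|=1$ their form factors differ by $2R\beta\sigma$, so one of them is missed by at least $R\beta\sigma$. For every choice of nodes, then,

$$\epsilon_N\ge R\beta . \tag{3.8}$$

### 3·2. The Basis Functions

Fix $y_N=b$, and fix $y_0=0$ if $\nu=0$. Call the other nodes *free*, and choose them to minimize $M$. A minimum exists because $M\ge\gamma_j^2$, and some $\gamma_j$ diverges when two nodes merge or when $\nu=1$ and $y_0\to0$.

To find the condition at the minimum, write $M=v^TG^{-1}v$, where $G_{ij}=(1-y_iy_j)^{-1}$ and $v_j=(-1)^{N-j}/\mu(y_j)$. With $\alpha=G^{-1}v$ we have $h=\sum_j\alpha_j/(1-y_jz)$, and

$$\frac{\partial M}{\partial y_j}=2\alpha_j\left[\frac{dv_j}{dy_j}-h'(y_j)\right],\qquad \alpha_j=\frac1{Q'(y_j)}\sum_i\frac{\gamma_i}{1-y_iy_j}\ne0 .$$

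The second formula follows from the inner product of $h$ with $Q/(z-y_j)$. At the minimum, therefore,

$$(\mu h)'(y_j)=0\qquad\text{at every free node.} \tag{3.9}$$

The Takenaka–Malmquist functions [15]

$$e_n(z)=\frac{\sqrt{1-y_n^2}}{1-y_nz}\prod_{j<n}\frac{z-y_j}{1-y_jz},\qquad n=0,\dots,N, \tag{3.10}$$

form an orthonormal basis of $\mathcal V$. Let $\eta_n=\beta\langle h,e_n\rangle$. Then $\eta_N=\beta\sqrt{1-b^2}\,\tau>0$, where

$$\tau=\sum_j\frac{\gamma_j}{1-by_j}.$$

Direct multiplication shows that

$$\psi_n=e_n-\frac{\eta_n}{1+\eta_N}\,(\beta h+e_N),\qquad n=0,\dots,N-1, \tag{3.11}$$

are orthonormal and orthogonal to $h$. Hence

$$\psi_0,\dots,\psi_{N-1},\quad \beta h,\quad Q,\ zQ,\ z^2Q,\dots$$

is an orthonormal basis of $H^2$. We expand $Rg$ in it and keep the first $N$ terms:

$$\hat F(z)=\frac1{P(z)\phi(z)}\left[\nu a_0+z^\nu\sum_{n=0}^{N-1}c_n\psi_n(z)\right],\qquad \nu a_0^2+\sum_{n=0}^{N-1}c_n^2\le1 . \tag{3.12}$$

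By the Schwarz inequality, the omitted terms produce an error at $x\in[0,b]$ of at most $R\|g\|\,\mathcal E(x)$, where

$$\mathcal E(x)^2=\mu(x)^2\left[\beta^2h(x)^2+\frac{Q(x)^2}{1-x^2}\right]. \tag{3.13}$$

### 3·3. The Truncation Error

At the nodes $\mathcal E=\beta$. We now show that $\mathcal E<\beta$ at every other point of $(0,b)$, provided

$$\beta^2\|W\|^2<1-b . \tag{3.14}$$

On dividing (3.13) by $\beta^2\mu^2Q^2$, the claim becomes

$$T(x)>\frac M{1-x^2},\qquad T\equiv\frac{\mu^{-2}-h^2}{Q^2}=\frac{W^2}{z^{2\nu}Q^2}-S^2 . \tag{3.15}$$

The numerator $\mu^{-2}-h^2$ vanishes at every node, and by (3.9) it has a double zero at each free node. So $T$ is regular at the free nodes and has at most simple poles at the fixed ones. Consider

$$U(z)=\frac{z(b-z)}{1-bz}\,T(z).$$

For $\nu=0$ this is analytic in the disc, and we set $u_0=0$. For $\nu=1$ its only singularity is a simple pole at the origin, with residue $u_0=bW(0)^2/Q(0)^2>0$.

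In both cases $U-u_0/z$ belongs to $H^1$, because $W^2$ does. Cauchy's formula therefore applies on the unit circle [13]. The term $u_0/z$ integrates to zero, which leaves

$$U(x)=\frac{u_0}x+\frac1{2\pi i}\oint\frac{dz}{z-x}\,\frac{z(b-z)}{1-bz}\left[\frac{W^2}{z^{2\nu}Q^2}-S^2\right]. \tag{3.16}$$

Apart from $1/(z-x)$, the factors multiplying $W^2$ have unit modulus. That term is thus at most $\|W\|^2/(1-x)$ in magnitude.

The $S^2$ term is rational and falls as $z^{-2}$. Its only pole outside the circle is at $z=1/b$, and closing the contour outward gives $(1-b^2)\tau^2/(1-bx)$. Moreover $\tau^2\ge M$, since $1-y_iy_j\ge(1-by_i)(1-by_j)$. Altogether,

$$U(x)\ge\frac{(1-b^2)M}{1-bx}-\frac{\|W\|^2}{1-x}. \tag{3.17}$$

Eq. (3.15) asks that $U(x)>Mx(b-x)/[(1-bx)(1-x^2)]$. By (3.17) this holds if $\beta^2\|W\|^2$ is less than

$$\frac1{1+x}-\frac{b^2(1-x)}{1-bx}=1-b+\frac{b-x}{1+b}\left[\frac1{1+x}-\frac{b^2}{1-bx}\right].$$

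The bracket is at least $(1-b-b^2)/(1-b^2)\ge0$, so (3.14) suffices. The error of (3.12) therefore meets the lower bound (3.8).

**Result 1.** *For one dispersive bound, let the nodes obey (3.9), as those minimizing $M$ do. If (3.14) holds, the parametrization (3.12) is optimal among all $N$-parameter descriptions, and*

$$\epsilon_N=R\left[\sum_{i,j=0}^N\frac{\gamma_i\gamma_j}{1-y_iy_j}\right]^{-1/2}. \tag{3.18}$$

Condition (3.14) is mild. If $\sigma$ is itself allowed, then $\|W\|\le1$. By (3.8), the condition then holds as soon as any description has an error below $0.61R$.

### 3·4. Several Bounds

We return to all $r$ inequalities (2.2), with free normalization. For multipliers $\lambda_p\ge0$ with $\sum_p\lambda_p=1$, every allowed form factor obeys the single bound $I_\lambda\equiv\sum_p\lambda_pI_p\le1$. Combining quadratic constraints in this way is familiar from optimal estimation [16]. We show that the best combination loses nothing, whatever the value of $r$.

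Let $\phi_\lambda$ be given by (2.3) with $\rho=\sum_p\lambda_p\rho_p$, and set $\phi_\lambda=0$ if the logarithm is not integrable. Define $M(y,\lambda)$ by (3.5) with $W=P\phi_\lambda\sigma$, and let $m(\lambda)$ be its minimum over the free nodes.

Since $\ln\rho\le\ln\sum_p\rho_p$, Fatou's lemma shows that $\phi_\lambda(x)$ is upper semicontinuous in $\lambda$ for $x\in[0,b]$. The same follows for $M(y,\lambda)$ and for $m(\lambda)$. Hence $m$ attains a positive maximum $m_*\equiv\beta_*^{-2}$ at some $\lambda^*$.

Suppose that $\sigma$ is allowed and $\beta_*^2<1-b$. Result 1, applied to $I_{\lambda^*}$, gives $\epsilon_N\le\beta_*$. Let $y^*$ be minimizing nodes for $\lambda^*$, let $h$ be the associated function, and put $F_*=h/(P\phi_{\lambda^*})$. The reverse inequality takes three steps.

First, the minimizing nodes are unique. Let $\tilde y$ be another minimizer, with functions $\tilde h_s$. The $N$ linear conditions $\langle\tilde h_s,\psi_n\rangle=0$ have a solution with $\max_j|s_j|=1$. All parameters of $g=\beta_*\tilde h_s$ vanish, so $\mu|g|\le\|g\|\,\mathcal E$ on $[0,b]$. At a node with $|s_j|=1$ this requires $\|g\|\ge1$, and (3.3) then forces $s=\pm(1,\dots,1)$. It follows that $\mathcal E(\tilde y_j)\ge\beta_*$ for all $j$. By Sec. 3·3 this is possible only if $\tilde y=y^*$.

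Second, $\beta_*F_*$ obeys each bound separately. Fix $p$ and $0<u<1$, and consider the combination $(1-u)I_{\lambda^*}+uI_p$. Let $y^u$ be minimizing nodes for it, and let $F_u$ be the analogue of $F_*$. Because $m_*$ is the maximum,

$$(1-u)\,I_{\lambda^*}(F_u)+u\,I_p(F_u)\le m_* . \tag{3.19}$$

Thus $f_u=P\phi_{\lambda^*}F_u$ is in $H^2$. Since $F_u/\sigma=(-1)^{N-j}$ at $y^u_j$, it agrees at these nodes with the function $h^u$ built from $y^u$ and $\lambda^*$. Eq. (3.4) gives

$$I_{\lambda^*}(F_u)=M(y^u,\lambda^*)+\|f_u-h^u\|^2\ge m_* . \tag{3.20}$$

Together these imply $I_p(F_u)\le m_*$ and $I_{\lambda^*}(F_u)\le m_*/(1-u)$.

As $u\to0$ we therefore have $M(y^u,\lambda^*)\to m_*$ and $\|f_u-h^u\|\to0$. The minimizer is unique and $M$ diverges when nodes merge, so $y^u\to y^*$ and $f_u\to h$ in $H^2$. Along a subsequence, $F_u\to F_*$ almost everywhere on the circle. Fatou's lemma then yields $I_p(F_*)\le m_*$.

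Third, (3.7) holds point by point on the circle. Every form factor $\beta_*h_s/(P\phi_{\lambda^*})$ with $|s_j|\le1$ is therefore allowed by all $r$ bounds. The Borsuk–Ulam argument now gives $\epsilon_N\ge\beta_*$.

This value has a simple meaning. The allowed form factor $\beta_*F_*$ alternates between $\pm\beta_*\sigma$ at $N+1$ points. By (3.6), (3.8) and Result 1, all applied to $I_{\lambda^*}$, no allowed form factor alternates with a larger amplitude at any $N+1$ points.

**Result 2.** *For any finite set of dispersive bounds, with free normalization, let $\sigma$ be allowed and $\beta_*^2<1-b$. Then*

$$\epsilon_N=\beta_*=\Big[\max_\lambda\min_yM(y,\lambda)\Big]^{-1/2}, \tag{3.21}$$

*and (3.12) with $\phi=\phi_{\lambda^*}$ is optimal. Equivalently, $\epsilon_N$ is the largest $A$ for which an allowed $F$ satisfies $(-1)^jF(y_j)\ge A\,\sigma(y_j)$ at $N+1$ increasing points of the physical region.*

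### 3·5. A Closed Form

For one bound and free normalization, a particular $\sigma$ makes everything explicit. Define $0<k<1$ by $b=2k/(1+k^2)$, so that $k<0.35$. The variable $\zeta=(z-k)/(1-kz)$ ranges over $[-k,k]$, and corresponds to the conventional best expansion point [2,4].

The substitution $f(z)=\sqrt{1-k^2}\,\tilde f(\zeta)/(1-kz)$ preserves the norm, the ratio $f/W$, and the form of $\mathcal V$. We choose $\sigma$ so that

$$W=W_0\equiv\big[(1+k^2)(1-bz)\big]^{-1/2},\qquad\text{that is,}\qquad \tilde W=(1-k^2\zeta^2)^{-1/2}.$$

Let $K(\kappa)$ be the complete elliptic integral of modulus $\kappa=k^2$, and let $q\simeq k^4/16$ be its nome. Let $\kappa_N$ be the modulus with nome $q^N$, and put $L=NK(\kappa_N)/K(\kappa)$. By a classical result going back to Zolotarev [17], the relations

$$\zeta=k\,{\rm cd}(v;\kappa),\qquad Z=\sqrt{\kappa_N}\,{\rm cd}(Lv;\kappa_N) \tag{3.22}$$

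define a Blaschke product $Z(\zeta)$ of degree $N$ with real zeros. Thus $Z=n/d$, with $n$ a monic real polynomial of degree $N$ and $d(\zeta)=\zeta^Nn(1/\zeta)$.

On $[-k,k]$, $Z$ reaches its extreme values $\pm\sqrt{\kappa_N}$ alternately at

$$\zeta_j=-k\,{\rm cd}\big(2jK(\kappa)/N;\kappa\big),\qquad j=0,\dots,N. \tag{3.23}$$

We take these as nodes. Counting zeros gives $n^2-\kappa_Nd^2=C(\zeta^2-k^2)\prod_{j=1}^{N-1}(\zeta-\zeta_j)^2$, with $C>0$. Replacing $\zeta$ by $1/\zeta$ in this identity shows that

$$H\equiv\frac{\tilde WZ}{\sqrt{1-\kappa_NZ^2}}=\frac{n(\zeta)}{\sqrt C\,\prod_{j=0}^N(1-\zeta_j\zeta)}\in\mathcal V .$$

At the nodes $H/\tilde W$ alternates between $\pm[\kappa_N/(1-\kappa_N^2)]^{1/2}$, and it is stationary at the interior ones. So $H$ is a multiple of $\tilde h$, and (3.9) holds.

The differential equation for ${\rm cd}$ implies

$$Z'^2=L^2\,\frac{(\kappa_N-Z^2)(1-\kappa_NZ^2)}{(k^2-\zeta^2)(1-k^2\zeta^2)} .$$

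On the unit circle this reads $|Z'|=L|1-\kappa_NZ^2|/|1-k^2\zeta^2|$. As $Z$ covers the circle $N$ times,

$$\|H\|^2=\frac1L\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{|Z'|}{|1-\kappa_NZ^2|^2}=\frac N{L(1-\kappa_N^2)} .$$

Hence $\beta^2=\kappa_NK(\kappa_N)/K(\kappa)\le k^2$. Condition (3.14) is met, since $\beta^2\|W_0\|^2\le k^2/(1-k^2)<0.14$. The identities $\vartheta_3(q)^2=2K(\kappa)/\pi$ and $\vartheta_2(q)^2=\kappa\,\vartheta_3(q)^2$ express the answer in theta functions.

**Result 3.** *For one bound, free normalization and $W=W_0$, the least possible error is*

$$\epsilon_N=\frac{\vartheta_2(q^N)}{\vartheta_3(q)}=\frac{2q^{N/4}(1+q^{2N}+\cdots)}{1+2q+\cdots}\simeq2\left(\frac k2\right)^N . \tag{3.24}$$

For any other $W$, the definition (2.5) places $\epsilon_N$ between this value times the minimum of $W_0/W$ on $[0,b]$ and this value times its maximum.

With $W=W_0$, the Taylor series in $\zeta$ truncated after $N$ terms has worst-case error $k^N\sqrt{1+k^2}$. By contrast, (3.24) gives $\epsilon_1=k$ and $\epsilon_{N+1}\le q^{1/4}\epsilon_N$. Here $q^{1/4}\le\vartheta_2(q)/2=k\vartheta_3(q)/2$, and $\vartheta_3(q)\le(1-k^4)^{-1/4}<1.004$. The optimal error is therefore smaller than the Taylor error by more than $(1.99)^{N-1}$.

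## 4. The $B$ Elastic Form Factor and $|V_{cb}|$

### 4·1. Two Parameters

For a direct comparison we adopt the assumptions of Ref. [1]. These are $t_-=0$, $t_*=4m_B^2$, $F(0)=1$, $b=0.056$, three $\Upsilon$ poles, and no cuts below threshold. In the normalization (2.4), the outer function used there is

$$\phi(z)=0.13055\,(1+z)^2\sqrt{1-z}.$$

With $m_B=5.279$ GeV and $\Upsilon$ masses of 9.460, 10.023 and 10.355 GeV, the poles lie at $z_i=-0.3850$, $-0.5217$ and $-0.6734$. Then $a_0=P(0)\phi(0)=0.01766$.

The error quoted in Ref. [1] is $b^3/a_0\simeq1\%$. This corresponds to $\sigma=a_0/(P\phi)$, or $W=a_0$, and we use the same reference.

Result 1 gives the exact optimum, and elementary functions bracket it closely. Let $z\prod_{i=1}^N(z-x_i)$ be the monic Chebyshev polynomial for an interval ending at $b$, with the left end placed so that the lowest zero is at the origin. Its maximum modulus on $[0,b]$ is

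$$E_N=2\left[\frac b{4\cos^2\frac\pi{4(N+1)}}\right]^{N+1}, \tag{4.1}$$

reached with alternating signs at $N+1$ points of $(0,b]$.

The function $Y=\prod_i(z-x_i)/(1-x_iz)$ has unit norm, and $\mu Y$ alternates at those points with modulus at least $E_N/a_0$. Eqs. (3.6) and (3.8) turn this into a lower bound.

For an upper bound, project $g$ onto the $N$ functions of the form (3.10) built on the $x_i$. The remainder is $Y$ times a function of norm at most one, so its modulus is at most $|Y(x)|/\sqrt{1-x^2}$. We obtain

$$\frac{RE_N}{a_0}\le\epsilon_N\le\frac{RE_N}{a_0\,(1-b^2)^{N+1/2}} . \tag{4.2}$$

For $N=2$ the points are $x_1=(2\sqrt3-3)b=0.02599$ and $x_2=2x_1$. The description reads

$$\hat F(z)=\frac1{P(z)\phi(z)}\left[a_0+c_1\frac{\sqrt{1-x_1^2}\;z}{1-x_1z}+c_2\frac{\sqrt{1-x_2^2}\;z(z-x_1)}{(1-x_1z)(1-x_2z)}\right], \tag{4.3}$$

with $a_0^2+c_1^2+c_2^2\le1$. Its error is below 0.0386%, and no two-parameter description has an error below 0.0382%.

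Table 1 compares these numbers with Taylor series. The third column refers to expanding $g$ about the best point $z_0$, to leading order in $b$. It follows from minimizing the maximum of $z|z-z_0|^N$ on $[0,b]$, which gives $0.172\,b^2$, $b^3/16$ and $0.0259\,b^4$ for $N=1,2,3$.

| $N$ | Series about $z=0$, as in [1] | Series about the best point | Optimum, Eq. (4.2) |
|---|---|---|---|
| 1 | $1.8\times10^{-1}$ | $3.0\times10^{-2}$ | $(3.04\text{–}3.07)\times10^{-2}$ |
| 2 | $1.0\times10^{-2}$ | $6.2\times10^{-4}$ | $(3.82\text{–}3.86)\times10^{-4}$ |
| 3 | $5.6\times10^{-4}$ | $1.4\times10^{-5}$ | $(5.08\text{–}5.14)\times10^{-6}$ |

*Table 1. Worst-case truncation errors for the $B$ elastic form factor with $N$ shape parameters.*

### 4·2. Decay Rates

In the heavy quark limit the $\bar B\to D^*l\bar\nu$ rate in a bin is $\Gamma_i(F)=|V_{cb}|^2\int_0^b dz\,J_i(z)F(z)^2$, with $J_i\ge0$. For a description with error $\epsilon$, the triangle inequality gives

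$$\Big|\sqrt{\Gamma_i(F)}-\sqrt{\Gamma_i(\hat F)}\Big|\le\epsilon\sqrt{\Gamma_i(\sigma)} . \tag{4.4}$$

At the true value of $|V_{cb}|$, the family (4.3) thus contains a member that has the exact normalization, obeys the unitarity bound, and reproduces every bin to the accuracy (4.4). When $F$ is close to $\sigma$, this is about 0.08% of the rate, in place of 2%.

## 5. Discussion of the Results

Our results concern the truncation error. We have made no fit and quote no new value of $|V_{cb}|$. The weights and pole masses are inputs, and corrections to heavy quark symmetry are unaffected. Those corrections can be avoided by applying Sec. 3 directly to the $b\to c$ bounds of Ref. [2].

The optimum refers to the information in (2.2). Given that information, the lower bound applies to any expansion point, any continuous prescription for fitted coefficients, and any $N$ values of the form factor. It also applies to nonlinear relations among slope and curvature. Further physical input, such as the heavy quark relations of Refs. [2,3], shrinks the allowed set and can lower the error.

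For small $b$ the optimal functions are close to polynomials. Most of the gain then comes from not identifying the parameters with Taylor coefficients, a freedom already exploited at low order in Ref. [2]. Existing polynomial fits may therefore be more accurate than their Taylor remainders suggest. Eq. (3.12) turns this freedom into the best possible guarantee while keeping the unitarity bound exact.

Because (3.12) is an orthogonal projection, it never increases the norm. A bound shared by several form factors is thus preserved when each is truncated separately. Kinematic relations between them hold up to the truncation errors.

With several bounds on one form factor, $\hat F$ obeys $I_{\lambda^*}\le1$ but need not obey each $I_p\le1$. If the normalization is fixed as well, Result 1 still gives an upper bound for each $\lambda$ to which it applies. We have not shown that the best of these is optimal.

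## 6. Other Applications

Heavy-to-light decays need more parameters, so the gain is larger. For $B\to\pi$ one has $k=0.279$. With $W=W_0$, five optimal parameters give an error of $1.1\times10^{-4}$. Five Taylor coefficients about the best point give $1.8\times10^{-3}$, and seven give $1.4\times10^{-4}$.

When $t_*<t_+$, the two-point function bounds the integral of $|\phi F|^2$ only on the arc $t\ge t_+$. We normalize this bound to one. The integral over the remaining arc must be estimated separately [6,7]; suppose it is at most $\Delta$.

Ref. [6] adds the two inequalities, which multiplies the truncation error by $\sqrt{1+\Delta}$. In our notation this is the choice $\lambda_2=\Delta/(1+\Delta)$, whereas Result 2 selects the best choice.

The improvement can be estimated with Carleman's classical device [18]. Let $D$ be the outer function with modulus $1$ on the first arc and $\sqrt\Delta$ on the second. In the physical region,

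$$D=\Delta^{\omega(t)/2},\qquad \omega(t)=\frac2\pi\arctan\sqrt{\frac{t_+-t_*}{t_*-t}} . \tag{6.1}$$

Since $I_1+I_2=\|P\phi F/D\|^2$, the allowed set contains the ball $\|P\phi F/D\|\le1$ and is contained in the ball of radius $\sqrt2$. Multiplying a description of $F/D$ by $D$ gives a description of $F$, and conversely.

Let $\epsilon_N^0$ be the optimal error for the single bound $\|P\phi F\|\le1$. For $\Delta\ge1$, free normalization, and the physical region $0\le t\le t_-$, it follows that

$$\Delta^{\omega(0)/2}\le\frac{\epsilon_N}{\epsilon_N^0}\le\sqrt2\,\Delta^{\omega(t_-)/2}. \tag{6.2}$$

The lower bound diverges with $\Delta$. Without some information on the cut, no description has a finite error. This extends to all descriptions the objection raised in Refs. [6,7] against expansions constrained on the pair-production arc alone [19].

The upper bound shows that very crude information suffices. For the $B\to K$ form factor $f_+$, one has $t_*=(m_{B_s}+m_\pi)^2=30.27$ GeV², $t_+=33.33$ GeV² and $t_-=22.90$ GeV². These give $\omega(t_-)=0.364$ and $k=0.175$.

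Ref. [6] estimates $\Delta<10^{-2}$. Even for $\Delta=10^4$, the optimal error grows by a factor below 7.6, where adding the two inequalities costs a factor of 100. For $W=W_0$, one more parameter reduces $\epsilon_N^0$ by a factor of more than 11. A single extra parameter thus covers an underestimate of the cut integral by six orders of magnitude.

## 7. Summary

We have determined the least truncation error that dispersive bounds allow, together with a parametrization that reaches it. The argument had three stages. First, an alternating form factor generates an $(N+1)$-dimensional cube of allowed form factors, which $N$ parameters cannot resolve. Second, a Cauchy integral shows that the rational basis (3.11) has exactly the error this cube requires. Third, any finite set of bounds can be replaced by one combination without loss when the normalization is free.

The resulting error is given by (3.18) and (3.21), and in closed form by (3.24). It falls approximately as $(k/2)^N$, compared with $k^N$ for the best Taylor series. For the $B$ elastic form factor, the best two-parameter accuracy lies between 0.0382% and 0.0386%, a factor of 26 below the original BGL estimate. For $B\to K$, the error grows no faster than the power $0.19$ of the unknown subthreshold integral.
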